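\documentclass[onecolumn,prd,tightenlines,nofootinbib,eqsecnum,
amsfonts,amsmath,amssymb]{revtex4}

\usepackage{bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Does an atom interferometer measure anything\\
besides free fall and ordinary clock rates\,?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wolf \textit{et al.} have shown that, for quadratic Lagrangians, an
atomic gravimeter measures free fall and not the gravitational
redshift at the Compton frequency. Their argument leaves open
non-quadratic potentials, where the Compton phase does not vanish,
and theories in which phases and trajectories do not derive from one
Lagrangian. Here we treat both cases. We assume linear quantum
mechanics and the usual local action of light, but no Lagrangian, no
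energy conservation and no unitarity of the atomic evolution. For any
sequence of light pulses we express the phase shift in terms of the
mean trajectories of dropped wave packets and of Ramsey fringes at the
internal frequencies. The error is bounded, optimally for closed
interferometers, by quantities measured in the same experiments. The
Compton phase turns out to be an area in the space of initial
conditions of free fall. It follows that the multiple Lagrangian
formalism cannot be realized in any such theory. We also prove that a
theory which reproduces the drop and Ramsey experiments of a
Hamiltonian theory reproduces all its interferometers exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{I}

\subsection{Motivation}\label{IA}

M\"uller, Peters and Chu (MPC) \cite{MPC} have interpreted the atomic
gravimeter as a comparison of two clocks running at the Compton
frequency $\omega_\text{C}=mc^2/\hbar$, and thus as a test of the
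gravitational redshift. Wolf \textit{et al.} \cite{WolfCQG} objected
that the ``Compton phase'', which is the difference of classical
actions between the two arms, vanishes in this instrument for any
quadratic Lagrangian. What remains is the laser phase, and this tests
the universality of free fall (UFF); see also
\cite{Giulini,Sinha,Schleich}. Hohensee, Chu, Peters and M\"uller
(HCPM) \cite{HCPM} defended the redshift interpretation, and Wolf
\textit{et al.} maintained their conclusion in their reply
\cite{WolfReply}. Here we show that this conclusion extends to
arbitrary fields and pulse sequences, and that it does not depend on
the existence of a Lagrangian. Two questions have to be answered for
this purpose.

The first concerns the ``multiple Lagrangian formalism'', in which the
atoms move according to one Lagrangian and accumulate phase according
to another. Wolf \textit{et al.} granted that the gravimeter would
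test the redshift in that case. They showed that the formalism
conflicts with the path integral and with Schiff's conjecture, and
noted that no version of quantum mechanics supporting it had been
proposed \cite{WolfCQG}. They did not prove that none exists. HCPM
built on this point: a direct UFF test, in which the centre of a wave
packet is followed by fluorescence, would miss an anomaly that the
interferometer sees \cite{HCPM}. The classical arguments relating the
redshift to free fall \cite{Nordtvedt,Haugan} do not decide the
matter, since they assume the conservation of energy. Can a phase be
anomalous when the trajectories are not\,?

The second question concerns non-quadratic potentials. For quadratic
ones the midpoint theorem \cite{Antoine} reduces the phase to
positions of the atoms. In a uniform field, closed interferometers
without internal transitions are known to be insensitive to the
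redshift whatever the pulse sequence \cite{Loriani,DiPumpo}, whereas
changes of internal state can provide a sensitivity at the
\textit{internal} frequency \cite{Roura,Ufrecht,DiPumpo}. But
Overstreet, Asenbaum and Kasevich \cite{Overstreet} have shown that
higher-order potentials produce an additional phase, which no position
measurement on the arms can provide. This gravitational Aharonov-Bohm
phase had been proposed as a force-free redshift \cite{HohenseeAB} and
has since been observed \cite{OverstreetAB}. Does it contain
information which is absent from free fall\,?

All these analyses start from a given Lagrangian or Hamiltonian, as do
the recent semiclassical calculations that are exact in flat
space-time \cite{Swan} or include finite pulse durations \cite{Glick}.
They are therefore not suited to the first question.

\subsection{Overview}\label{IB}

We leave the dynamics unspecified and compare the interferometer with
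two simpler experiments, in which the atom is never split in space. In
a \textit{drop experiment} a wave packet is released and later imaged.
In a \textit{Ramsey experiment} the falling atom is operated as an
ordinary fountain clock. Our main result (Theorem 1) is a formula for
the interferometer phase that contains only the outcomes of these two
experiments, together with an optimal bound on its error. Theorem 2 is
a companion statement with no error term.

The tools have known origins. Light pulses are written in the
Heisenberg picture as in \cite{Schleich}. Wave packets are transported
by the Dirac-Frenkel variational principle, whose error can be bounded
by the norm of the residual \cite{Lasser}. The optimal constant comes
from the isoholonomic inequality \cite{Montgomery,Hornedal}. The new
point is that the variational equations \textit{and} their residual
can both be read from drop experiments, so that no equation of motion
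is needed. To our knowledge the resulting theorems have not been
obtained before.

The framework is defined in Sec.~\ref{II} and the theorems are proved
in Sec.~\ref{III}. In Sec.~\ref{IV} we return to the Compton phase and
answer the two questions above. Appendix~\ref{appA} contains the
geometric inequality, and Appendix~\ref{appB} an estimate of the error
term for the Schr\"odinger equation.

\section{Free fall and clocks without a Lagrangian}\label{II}

\subsection{Theoretical framework}\label{IIA}

The atom has a position $\bm{x}\in\mathbb{R}^d$ and a finite number of
stable internal levels $a,b,\dots$ It may interact with any other
degrees of freedom, known or not, which we collect in a Hilbert space
$\mathcal{E}$. We make two assumptions.

(i) \textit{Linearity.} In the absence of light, an atom in level $a$
evolves from time $0$ to time $t$ through a unitary operator $U_a(t)$
on $L^2(\mathbb{R}^d)\otimes\mathcal{E}$, with $U_a(0)=1$, and from
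$t'$ to $t$ through $U_a(t)U_a^\dagger(t')$. The initial state
$\Omega$ of $\mathcal{E}$ does not depend on how the atom is prepared.
It can be taken pure by enlarging $\mathcal{E}$.

(ii) \textit{Local action of light.} On a given arm, a short pulse
multiplies the wave function by $\exp[\ui(k\,\bm{n}\cdot\bm{x}+\phi)]$
and may change the level. Here $\bm{n}$ is a unit vector, $k$ is the
effective wave number (of either sign) and $\phi$ is the phase of the
lasers. The pulse does not act on $\mathcal{E}$.

Assumption (ii) is common to both sides of the debate. Assumption (i)
puts no restriction on the coupling to gravity. The evolution may be
relativistic, time dependent and different for each level. Once
$\mathcal{E}$ is traced out it may be dissipative or stochastic, with
or without memory. In particular, by Stinespring's theorem
\cite{Stinespring}, any succession of completely positive
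trace-preserving maps of the atomic motion is included.

\subsection{Drop and Ramsey experiments}\label{IIB}

We fix a width $w$ and prepare at $t=0$ the Gaussian wave packet of
mean position $\bm{q}$ and mean wave vector $\bm{\kappa}$,
\begin{equation}\label{packet}
\psi_\xi(\bm{x})=(2\pi w^2)^{-d/4}\exp\left[
-\frac{|\bm{x}-\bm{q}|^2}{4w^2}
+\ui\bm{\kappa}\cdot(\bm{x}-\bm{q})\right],
\qquad \xi=(\bm{q},\bm{\kappa})\,.
\end{equation}
We write $\ket{\xi}=\psi_\xi\otimes\Omega$. In a drop experiment the
atom falls in level $a$, without any pulse, and its position along
$\bm{n}$ is measured at time $t$. The measured operator, its mean and
its variance are
\begin{equation}\label{drop}
Z=U_a^\dagger(t)\,\bm{n}\cdot\bm{x}\,U_a(t)\,,\qquad
z(\xi)=\bra{\xi}Z\ket{\xi}\,,\qquad
\sigma^2(\xi)=\|(Z-z)\ket{\xi}\|^2\,.
\end{equation}
We suppose that $z^2+\sigma^2$ is finite and locally bounded in $\xi$.
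Then $Z\ket{\xi}$ and $z(\xi)$ are smooth functions of
$\xi$.\footnote{\label{holo}Up to a smooth non-vanishing factor,
$\psi_\xi$ equals $\exp(-|\bm{x}|^2/4w^2+\bm{\alpha}\cdot\bm{x}/w)$,
which is holomorphic in $\bm{\alpha}=\bm{q}/2w+\ui w\bm{\kappa}$. Its
image under $Z$ is locally bounded and has holomorphic scalar products
with all vectors of the dense domain of $Z$. It is therefore
holomorphic.}

Part of the final variance simply comes from the initial spreads, $w$
in position and $1/2w$ in wave vector. Subtracting it by the usual
rule of error propagation defines the \textit{excess width} $s$,
\begin{equation}\label{excess}
s^2(\xi)=\sigma^2
-w^2\left|\frac{\partial z}{\partial\bm{q}}\right|^2
-\frac{1}{4w^2}\left|\frac{\partial z}{\partial\bm{\kappa}}\right|^2 .
\end{equation}
This involves only measured means and variances. We now show that it
is the squared norm of a vector. The vectors
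$\ket{e_n}=w^{-1}(x_n-q_n)\ket{\xi}$, $n=1,\dots,d$, are orthonormal
and orthogonal to $\ket{\xi}$, and \eqref{packet} gives
\begin{equation}\label{dxi}
\ud\ket{\xi}=-\ui\,\bm{\kappa}\cdot\ud\bm{q}\,\ket{\xi}
+\sum_n\left(\frac{\ud q_n}{2w}+\ui w\,\ud\kappa_n\right)\ket{e_n}\,.
\end{equation}
With $c_n=\bra{e_n}Z\ket{\xi}$, it follows that
$\ud z=\sum_n(w^{-1}\,\text{Re}\,c_n\,\ud q_n
+2w\,\text{Im}\,c_n\,\ud\kappa_n)$. This determines the $c_n$, so that
\begin{equation}\label{decomp}
Z\ket{\xi}=z\ket{\xi}+\sum_n\left(w\frac{\partial z}{\partial q_n}
+\frac{\ui}{2w}\frac{\partial z}{\partial\kappa_n}\right)\ket{e_n}
+\ket{r}\,,
\end{equation}
where $\ket{r}$ is orthogonal to $\ket{\xi}$ and to all the
$\ket{e_n}$. Taking the norm we find $\|r\|=s$. For a quadratic
Lagrangian $Z$ is an affine function of the initial position and
momentum operators, and $s=0$.

In a Ramsey experiment the same packet is put at $t=0$ in an equal
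superposition of two levels $a$ and $b$ by a recoil-free pulse, and is
read out by a second such pulse at time $t$. The contrast $\cos\rho$
and the phase $\chi$ of the fringes are given by
\begin{equation}\label{ramsey}
\bra{\xi}U_b^\dagger(t)U_a(t)\ket{\xi}=\cos\rho\;\ue^{\ui\chi}\,,
\qquad 0\leq\rho\leq\pi/2\,.
\end{equation}
For an ideal clock $\rho=0$, and $\chi$ is the elapsed proper time
multiplied by the internal frequency $\omega_{ba}=(E_b-E_a)/\hbar$.

\section{Computation of the phase shift}\label{III}

\subsection{The phase shift in terms of drop and Ramsey data}
\label{IIIA}

Consider pulses at times $0\leq t_1\leq\dots\leq t_N$. An arm is
specified by the parameters $(k_j,\bm{n}_j,\phi_j)$ of its
interactions, with $k_j=0$ allowed, and by its successive levels
$a_0,\dots,a_N$. The two arms I and II start from the same packet
$\xi_0$ and have the same initial and final levels. Let $Z_j$, $z_j$
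and $s_j$ be the drop quantities for level $a_j$, time $t_j$ and
direction $\bm{n}_j$, and let
$R_j=U_{a_j}^\dagger(t_j)U_{a_{j-1}}(t_j)$. By (i) and (ii) the final
state on an arm is $U_{a_N}(t_N)\ket{\Psi}$, with
\begin{equation}\label{arm}
\ket{\Psi}=\ue^{\ui(k_NZ_N+\phi_N)}R_N\cdots
\ue^{\ui(k_1Z_1+\phi_1)}R_1\ket{\xi_0}\,.
\end{equation}
The contrast and phase of the interferometer are the modulus and
argument of
\begin{equation}\label{signal}
A=\langle\Psi_\text{II}|\Psi_\text{I}\rangle\,.
\end{equation}
For balanced beam splitters the output population is
$(1+\text{Re}\,A)/2$. When more than two arms interfere, each pair
contributes a term of this type.

From the mean trajectories $z_j(\xi)$ we construct a curvilinear
polygon in the space of initial conditions. On each arm, the $j$-th
side runs from $\xi_{j-1}$ to a new point $\xi_j$ according to
\begin{equation}\label{side}
\frac{\ud\bm{q}}{\ud\lambda}
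=-k_j\frac{\partial z_j}{\partial\bm{\kappa}}\,,\qquad
\frac{\ud\bm{\kappa}}{\ud\lambda}
=k_j\frac{\partial z_j}{\partial\bm{q}}\,,\qquad 0\leq\lambda\leq1\,.
\end{equation}
We suppose that the solution exists up to $\lambda=1$, which is
automatic if the gradient of $z_j$ grows at most linearly. Note that
$z_j$ is constant along this side. As we shall see in Sec.~\ref{IVA},
in classical mechanics $\xi_j$ is the initial condition of the free
trajectory that coincides with the arm after pulse $j$.

Let $\xi_\text{I}$ and $\xi_\text{II}$ be the end points of the two
arms, and write
$\xi_\text{I}-\xi_\text{II}=(\Delta\bm{q},\Delta\bm{\kappa})$. The
contour $\mathcal{P}$ follows arm I, goes straight from $\xi_\text{I}$
to $\xi_\text{II}$, and returns along arm II. We call the
interferometer closed when $\xi_\text{I}=\xi_\text{II}$. Finally let
$\rho_j$ and $\chi_j$ be the Ramsey data \eqref{ramsey} for the
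operator $R_j$ at the point $\xi_{j-1}$. Both vanish if the level does
not change. We define
\begin{subequations}\label{defs}
\begin{align}
\Phi&=\Delta\varphi_\ell+\Delta\varphi_\mathcal{P}+\Delta\varphi_c\,,
\label{Phi}\\
\Delta\varphi_\ell&=\Bigl(\sum_\text{I}-\sum_\text{II}\Bigr)
\bigl[k_jz_j(\xi_j)+\phi_j\bigr]\,,\qquad
\Delta\varphi_\mathcal{P}=\oint_\mathcal{P}\bm{\kappa}\cdot\ud\bm{q}\,,
\qquad
\Delta\varphi_c=\Bigl(\sum_\text{I}-\sum_\text{II}\Bigr)\chi_j\,,
\label{three}\\
C_0&=\exp\left[-\frac{|\Delta\bm{q}|^2}{8w^2}
-\frac{w^2|\Delta\bm{\kappa}|^2}{2}\right],\qquad
\varepsilon=\Bigl(\sum_\text{I}+\sum_\text{II}\Bigr)
\left[|k_j|\int_0^1 s_j\bigl(\xi(\lambda)\bigr)\,\ud\lambda
+\rho_j\right].\label{eps}
\end{align}
\end{subequations}
The three terms in $\Phi$ are the laser phase, the area of the polygon
and the clock phase. Apart from the settings of the lasers and the
width $w$, every ingredient of \eqref{defs} is an outcome of a drop or
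Ramsey experiment. Neither the mass of the atom nor the speed of light
appears.

\medskip\noindent\textbf{Theorem 1.} \textit{In any theory obeying
\textup{(i)} and \textup{(ii)}, with the regularity conditions stated
above, and for any sequence of pulses,}
\begin{equation}\label{bound1}
\bigl|A-C_0\,\ue^{\ui\Phi}\bigr|\leq\varepsilon\,.
\end{equation}
\textit{If moreover $\bar\varepsilon=\varepsilon+\arccos C_0<\pi/2$,
then $A=C\,\ue^{\ui(\Phi+\delta)}$ with $|\delta|<\pi/2$ and}
\begin{equation}\label{bound2}
C\geq\cos\bar\varepsilon\,,\qquad
|\delta|\,(\pi-|\delta|)\leq\bar\varepsilon^{\,2}\,.
\end{equation}
\textit{For each value of $\bar\varepsilon$ in $[0,\pi/2)$, each
inequality in \eqref{bound2} is attained by a closed interferometer.}
\medskip

In particular $|\delta|\leq2\bar\varepsilon^{\,2}/\pi$, so that the
phase error is of second order. For a cloud described by a mixture of
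packets \eqref{packet}, the bound \eqref{bound1} can be averaged over
$\xi_0$.

\subsection{Proof of the bounds}\label{IIIB}

A piecewise $C^1$ curve of unit vectors $u(\lambda)$ is called
horizontal if $\langle u|\dot u\rangle=0$. We write $u\sim_L v$ when
$u$ and $v$ are joined by a horizontal curve of length at most $L$.
This relation is symmetric and is preserved by unitary operators. The
lengths add when curves are put end to end, and $u\sim_Lv$ implies
$\|u-v\|\leq L$.

First we consider a change of level. If two unit vectors satisfy
$\langle v|u\rangle=\cos\rho\,\ue^{\ui\chi}$, then $u$ and
$\ue^{\ui\chi}v$ have a real scalar product. The great circle joining
them in their real span is horizontal, and therefore
\begin{equation}\label{geodesic}
u\sim_\rho\ue^{\ui\chi}v\,.
\end{equation}
By \eqref{ramsey} this gives
$R_j\ket{\xi_{j-1}}\sim_{\rho_j}\ue^{\ui\chi_j}\ket{\xi_{j-1}}$.

Next we consider a recoil. Dropping the index $j$, let $\xi(\lambda)$
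obey \eqref{side} and put
\begin{equation}\label{curve}
u(\lambda)=\ue^{\ui(1-\lambda)kZ}\,\ue^{\ui\vartheta(\lambda)}
\ket{\xi(\lambda)}\,,\qquad
\dot\vartheta=kz+\bm{\kappa}\cdot\dot{\bm{q}}\,,\qquad\vartheta(0)=0\,.
\end{equation}
Differentiating, and inserting \eqref{dxi} and \eqref{decomp}, we
obtain
\begin{align}\label{udot}
\ue^{-\ui(1-\lambda)kZ}\ue^{-\ui\vartheta}\,\dot u={}&
\ui\bigl(\dot\vartheta-kz-\bm{\kappa}\cdot\dot{\bm{q}}\bigr)\ket{\xi}
-\ui k\ket{r}\nonumber\\
&+\sum_n\left[\frac{1}{2w}\Bigl(\dot q_n
+k\frac{\partial z}{\partial\kappa_n}\Bigr)
+\ui w\Bigl(\dot\kappa_n-k\frac{\partial z}{\partial q_n}\Bigr)\right]
\ket{e_n}\,.
\end{align}
Only the term $-\ui k\ket{r}$ survives. Since $\ket{r}$ is orthogonal
to $\ket{\xi}$ and has norm $s$, the curve is horizontal and its speed
is $|k|s$. Its end points are therefore related by
\begin{equation}\label{kick}
\ue^{\ui k_jZ_j}\ket{\xi_{j-1}}\sim_{L_j}
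\exp\left[\ui k_jz_j(\xi_j)
+\ui\int_{\xi_{j-1}}^{\xi_j}\bm{\kappa}\cdot\ud\bm{q}\right]\ket{\xi_j}\,,
\qquad L_j=|k_j|\int_0^1s_j\,\ud\lambda\,.
\end{equation}

We now apply these two steps successively to the factors of
\eqref{arm}. The result is
\begin{equation}\label{arms}
\ket{\Psi_\text{I}}\sim_{\varepsilon_\text{I}}
\ue^{\ui\Phi_\text{I}}\ket{\xi_\text{I}}\,,\qquad
\ket{\Psi_\text{II}}\sim_{\varepsilon_\text{II}}
\ue^{\ui\Phi_\text{II}}\ket{\xi_\text{II}}\,,
\end{equation}
where $\Phi_\text{I,II}$ and $\varepsilon_\text{I,II}$ are the sums of
the phases and lengths on each arm, so that
$\varepsilon_\text{I}+\varepsilon_\text{II}=\varepsilon$. A Gaussian
integration gives
\begin{equation}\label{overlap}
\langle\xi_\text{II}|\xi_\text{I}\rangle=C_0\,\ue^{\ui\zeta}\,,\qquad
\zeta=-\tfrac12(\bm{\kappa}_\text{I}+\bm{\kappa}_\text{II})
\cdot\Delta\bm{q}\,.
\end{equation}
Here $\zeta$ is the integral of $\bm{\kappa}\cdot\ud\bm{q}$ along the
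straight part of $\mathcal{P}$, whence
$\Phi=\Phi_\text{I}-\Phi_\text{II}+\zeta$. Replacing the two vectors
in \eqref{signal} by their partners in \eqref{arms} changes the scalar
product by at most $\varepsilon_\text{I}+\varepsilon_\text{II}$. This
proves \eqref{bound1}.

Finally, \eqref{geodesic} and \eqref{overlap} join
$\ket{\xi_\text{I}}$ to $\ue^{\ui\zeta}\ket{\xi_\text{II}}$ by a
horizontal curve of length $\arccos C_0$. Together with \eqref{arms}
this yields
$\ket{\Psi_\text{I}}\sim_{\bar\varepsilon}
\ue^{\ui\Phi}\ket{\Psi_\text{II}}$.
The scalar product of these two vectors is $\ue^{-\ui\Phi}A$, and
\eqref{bound2} follows from the inequality proved in
Appendix~\ref{appA}.

\subsection{Optimality}\label{IIIC}

Take the usual gravimeter, with a single level and pulses at $0$, $T$
and $2T$, in a uniform field and with standard dynamics. It is closed
and has $\varepsilon=0$, so that $A=\ue^{\ui\Phi}$. Now let the atom
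suffer, between the last two pulses, a vertical displacement $D$ which
is a random variable of zero mean carried by $\mathcal{E}$. Then $Z_3$
becomes $Z_3+D$. The mean trajectories and $\Phi$ are unchanged, while
$\bar\varepsilon=k\langle D^2\rangle^{1/2}$ and
$A=\ue^{\ui\Phi}\langle\ue^{\ui kD}\rangle$.

If $D=\pm\bar\varepsilon/k$ with equal probabilities, we get
$C=\cos\bar\varepsilon$. If instead $D=(1-\nu)\pi/k$ with probability
$\nu<1/2$, and $D=-\nu\pi/k$ otherwise, we get
\begin{equation}\label{saturate}
\bar\varepsilon^{\,2}=\pi^2\nu(1-\nu)\,,\qquad
A=(1-2\nu)\,\ue^{\ui(\Phi-\pi\nu)}\,.
\end{equation}
Thus $|\delta|=\pi\nu$ and
$|\delta|(\pi-|\delta|)=\bar\varepsilon^{\,2}$. This completes the
proof of Theorem 1.

The example shows that the widths cannot be left out of the theorem.
Neither can the Ramsey data: multiplying $U_b(t)$ by a time-dependent
phase changes no drop experiment, but shifts in general the fringes of
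an interferometer that changes level.

\subsection{An exact statement}\label{IIID}

The error term disappears if one uses the full position distributions
and compares with a reference theory having no additional degrees of
freedom. The reference may be, for instance, the Schr\"odinger
equation in the gravitational field of general relativity (GR). We can
then also allow any coupling to light of the form
$\sum_{ab}h_{ab}(\bm{x},t)\ket{a}\bra{b}$, with bounded functions
$h_{ab}$. This includes pulses of finite duration and optical
lattices. We suppose here that the free evolutions are strongly
continuous in time.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $U_a^0(t)$ be unitary
operators on $L^2(\mathbb{R}^d)$. Suppose that a theory obeying
\textup{(i)} gives the same position distributions in drop experiments
and the same Ramsey signals as $U^0_a(t)$, for all times and levels,
and for all $\xi$ in some non-empty open set. Then the two theories
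give the same final distribution of position and level for any initial
state of the atom, any sequence of short pulses and any coupling
$h_{ab}$.}
\medskip

To prove this, let $B$ be one of the unitary operators
$U_a^\dagger(t)f(\bm{x})U_a(t)$, with $|f|=1$, or
$U_b^\dagger(t)U_a(t)$. Let $B^0$ be its counterpart in the reference
theory and $B_\Omega=\bra{\Omega}B\ket{\Omega}$ its compression to
$L^2(\mathbb{R}^d)$. By hypothesis
$\bra{\psi_\xi}B_\Omega-B^0\ket{\psi_\xi}=0$ on an open set. In the
normalization of footnote~\ref{holo}, the matrix element of
$B_\Omega-B^0$ between packets $\bm{\alpha}'$ and $\bm{\alpha}$ is an
entire function of $(\bar{\bm{\alpha}}',\bm{\alpha})$. It vanishes for
$\bm{\alpha}'=\bm{\alpha}$ in an open set, so all its Taylor
coefficients at such a point vanish and it is identically zero. The
packets span a dense subspace, hence $B_\Omega=B^0$.

For any wave function $\psi$, the projection of $B(\psi\otimes\Omega)$
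on $L^2(\mathbb{R}^d)\otimes\Omega$ is thus $(B^0\psi)\otimes\Omega$.
Since $B$ and $B^0$ are both unitary, this projection has the same
norm as the vector itself. Therefore\footnote{This is the familiar
argument on the multiplicative domain of a completely positive map
\cite{Choi}.}
\begin{equation}\label{rigid}
B(\psi\otimes\Omega)=(B^0\psi)\otimes\Omega\,.
\end{equation}
The relation extends to products and linear combinations of such
operators. It thus holds for every bounded $f$, because a real
function bounded by one is the real part of a function of unit
modulus. In the interaction picture the coupling has the entries
$(U_a^\dagger h_{ab}U_a)(U_a^\dagger U_b)$, and short pulses have the
same form. Hence \eqref{rigid} applies to each term of the convergent
Dyson series, and also to the final measurement. The probabilities are
then equal in the two theories, which proves the theorem.

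Because it rests on analytic continuation, Theorem 2 says nothing
about data that agree only approximately. Theorem 1 is explicit and
quantitative, needs no reference theory, and uses only the data in a
neighbourhood of the polygon.

\section{Consequences for the redshift interpretation}\label{IV}

\subsection{The Compton phase as an area}\label{IVA}

To compare \eqref{Phi} with the usual calculation, consider a single
level and suppose that the $z_j$ are given by the classical
trajectories $(\bm{x}_t,\bm{p}_t)$ of some Hamiltonian, not
necessarily quadratic, with initial conditions
$(\bm{q},\hbar\bm{\kappa})$. We now show that for a closed
interferometer the area $\Delta\varphi_\mathcal{P}$ is the action
phase.

The map from $\xi$ to $(\bm{x}_{t_j},\bm{p}_{t_j})$ is canonical. In
the latter variables, Eqs.~\eqref{side} therefore read
$\ud\bm{x}_{t_j}/\ud\lambda=0$ and
$\ud\bm{p}_{t_j}/\ud\lambda=\hbar k_j\bm{n}_j$. A side of the polygon
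thus consists of the free trajectories that pass through the point of
interaction with a fraction $\lambda$ of the recoil. The action
$S_t(\xi)$ accumulated between $0$ and $t$ satisfies
$\ud S_t=\bm{p}_t\cdot\ud\bm{x}_t-\hbar\bm{\kappa}\cdot\ud\bm{q}$ at
fixed $t$. Side $j$ then contributes
$S_{t_j}(\xi_{j-1})-S_{t_j}(\xi_j)$ to
$\hbar\int\bm{\kappa}\cdot\ud\bm{q}$, and the sum over one arm is
\begin{equation}\label{telescope}
S_{t_1}(\xi_0)
+\sum_{j=1}^{N-1}\bigl[S_{t_{j+1}}(\xi_j)-S_{t_j}(\xi_j)\bigr]
-S_{t_N}(\xi_N)\,.
\end{equation}
The middle term is the classical action along the arm, and the other
two are common to both arms. Consequently
\begin{equation}\label{area}
\Delta\varphi_\mathcal{P}=\frac{\Delta S_\text{cl}}{\hbar}
=-\omega_\text{C}\oint\ud\tau\,,
\end{equation}
where the last form holds for the Lagrangian $-mc^2\ud\tau/\ud t$ of a
particle in any metric. The first equality is an instance of the
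Poincar\'e-Cartan invariant \cite{Arnold}. Its significance here is
that the left-hand side is measured by drop experiments alone, and
that by Theorem 1 it remains the correct term when there is no action
at all.

The cancellation found in \cite{WolfCQG} now has a simple form. For
vertical motion with affine functions $z_j(\xi)$, a recoil $k$ at
$t_j$ displaces $\xi$ by the constant vector
$v_j=k(-\partial z_j/\partial\kappa,\partial z_j/\partial q)$. In the
three-pulse gravimeter, arm I has sides $v_1$ and $-v_2$, and arm II
has sides $v_2$ and $-v_3$. If the arms meet in position at the last
pulse, $\xi_\text{I}-\xi_\text{II}$ is parallel to $v_3$. The contour
then reduces to the quadrilateral with vertices $0$, $v_1$, $v_1-v_2$
and $v_2$ relative to $\xi_0$. Its oriented area is proportional to
\begin{equation}\label{bowtie}
v_1\wedge(v_1-v_2)+(v_1-v_2)\wedge v_2=0\,.
\end{equation}
No Lagrangian has been used. In other geometries, such as the recoil
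measurements mentioned by HCPM, the area is not zero, but it is still
fixed by the drop data.

\subsection{The multiple Lagrangian formalism}\label{IVB}

Suppose that the centres of dropped packets are found to obey
\begin{equation}\label{parabola}
z=q+\frac{\hbar\kappa}{m}\,t-\frac12\,g't^2\,,
\end{equation}
where $\hbar/m$ and $g'$ are simply fitted parameters. Consider the
gravimeter with $k>0$, pulses at $0$, $T$ and $2T$, and $\phi_j=0$,
using either one level or two levels with ideal Ramsey fringes
$\chi=\omega_{ba}t$. Then $v_j=k(-\hbar t_j/m,1)$, the interferometer
is closed, and
$\Delta\varphi_\mathcal{P}=\Delta\varphi_c=0$. We are left with
\begin{equation}\label{kgT2}
\Phi=k\bigl[z_1(\xi_0)-z_2(\xi_0+v_1)-z_2(\xi_0)+z_3(\xi_0+v_2)\bigr]
=-k\,g'\,T^2\,.
\end{equation}
The excess width vanishes at $t=0$. If $s_\text{max}$ is its largest
value on the three other sides, then
$\bar\varepsilon\leq3ks_\text{max}$. Theorem 1 gives, for
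$3ks_\text{max}<\pi/2$,
\begin{equation}\label{anomaly}
|\delta|\leq\frac{18}{\pi}\,k^2s_\text{max}^2\,.
\end{equation}

The multiple Lagrangian formalism predicts, in our sign convention, a
phase $-(1+\beta)\,k\,g\,T^2$, where the redshift parameter $\beta$ is
independent of the acceleration $g'$ of the atoms
\cite{MPC,WolfCQG,HCPM}. This means
$\delta=kT^2[g'-(1+\beta)g]$, which is \textit{linear} in $k$, whereas
the bound \eqref{anomaly} is \textit{quadratic}. As $k\to0$ the
polygon shrinks to a point and $s_\text{max}$ remains bounded.
Dividing \eqref{anomaly} by $k$ and taking this limit we obtain
\begin{equation}\label{schiff}
g'=(1+\beta)\,g\,.
\end{equation}
This is precisely the relation that holds with a single Lagrangian.
Note that no smallness of the widths was required.

The formalism therefore cannot be realized, with $g'\neq(1+\beta)g$,
by any theory obeying (i) and (ii), even one that violates energy
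conservation or the unitarity of the atomic evolution. The
fluorescence experiment described by HCPM does determine $\beta$. At a
given $k$ an anomalous phase is possible, as \eqref{saturate} shows,
but only together with an excess width
$s_\text{max}\geq[\,|\delta|(\pi-|\delta|)]^{1/2}/3k$, which is again
an effect on free fall. This answers our first question.

\subsection{Non-quadratic potentials and internal transitions}
\label{IVC}

Theorem 1 is informative when $\varepsilon$ is small, and we must
check that this is so in the cases of interest. Consider vertical
motion with the Hamiltonian $p^2/2m+mV(x,t)$ during a time $t_f$,
where $|V''|\leq\Gamma$, $|V'''|\leq\Lambda$ and
$\Gamma t_f^2\leq1/10$. For $w^2=\hbar t_f/2m$ we prove in
Appendix~\ref{appB} that
\begin{equation}\label{sbound}
s\leq1.1\,\Lambda\,\frac{\hbar}{m}\,t_f^3
\end{equation}
for all $\xi$. The bound does not involve the separation of the arms.
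For a single-level C{\ae}sium gravimeter in the Earth's field
($\Lambda\simeq1.5\times10^{-12}\,\text{m}^{-1}\text{s}^{-2}$,
$t_f=0.32\,\text{s}$, $k=1.5\times10^7\,\text{m}^{-1}$) it limits
$\varepsilon$ to about $10^{-15}$. For Rubidium passing near a
kilogram source mass, with values representative of
\cite{OverstreetAB}
($\Lambda=2\times10^{-5}\,\text{m}^{-1}\text{s}^{-2}$,
$t_f=1.6\,\text{s}$, $k=4\times10^8\,\text{m}^{-1}$), it gives
$\varepsilon<10^{-4}$.

In such a configuration the whole signal, including the gravitational
Aharonov-Bohm phase, is therefore given by free-fall data to within
$10^{-4}$. There is no conflict with \cite{Overstreet}, where the
position measurements are restricted to the interferometer
trajectories. The corners of $\mathcal{P}$ describe the arms, but its
sides describe trajectories with partial recoils, which also sweep the
region between them. A force acting only in that region leaves the
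corners in place, bends the sides, and changes the area. This answers
our second question.

When the pulses change the level, one more kind of information enters,
namely the readings $\chi_j$ of ordinary clocks. For ideal fringes
$\chi=\omega_{ba}t$ and intervals $T$ and $T'$ between three pulses,
\eqref{three} gives $\Delta\varphi_c=\omega_{ba}(T'-T)$. Up to the
sign convention this is the internal phase found in \cite{WolfCQG}. In
general the $\chi_j$ include the time dilation along the different
free trajectories. This leaves room for the redshift tests proposed in
\cite{Roura,Ufrecht}, which operate at the frequency $\omega_{ba}$.

\section{Conclusion}\label{V}

To conclude, the phase of a light-pulse atom interferometer is the sum
of a laser phase and an area, both determined by the free fall of wave
packets, and of clock readings at the internal frequencies. The error
of this statement is bounded by the excess widths of the same packets
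and the contrasts of the same clocks. A parameter which leaves the
drop and Ramsey data unchanged can modify the signal $A$ by at most
$2\varepsilon$, and under the conditions of Theorem 2 it cannot modify
it at all. One may still write the area as
$-\omega_\text{C}\oint\ud\tau$ in GR, but its measurement is not an
independent test of the redshift at the Compton frequency.

These results concern the information contained in the signal. They do
not imply that imaging could compete in accuracy with interferometry.
They also have definite limits: we have considered a single atom, we
have neglected the propagation time of light across the
interferometer, and Theorem 1 assumes short pulses. Within this
setting, a redshift anomaly hidden from both free fall and ordinary
clocks would require giving up assumption (i) or (ii), for example
through a nonlinear modification of quantum mechanics or a non-local
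interaction of atoms with light.

\appendix

\section{An inequality for horizontal curves}\label{appA}

Let $u\sim_Lv$ with $L<\pi/2$, and write
$\langle v|u\rangle=C\ue^{\ui\delta}$ with $|\delta|\leq\pi$. We prove
that $C\geq\cos L$, $|\delta|<\pi/2$ and
$|\delta|(\pi-|\delta|)\leq L^2$.

The angle between $u$ and $v$ on the unit sphere is at most $L$. Hence
$C\cos\delta\geq\cos L>0$, which gives the first two statements.

For the third we close the curve by a reflection. The vectors $u$ and
$\ue^{\ui\delta}v$ have a real scalar product, so there is an
orthonormal basis in which both have real components. Let $J$ be
complex conjugation in that basis. It preserves lengths and horizontal
curves, and satisfies $Ju=u$ and $Jv=\ue^{2\ui\delta}v$. Thus
$v\sim_Lu\sim_L\ue^{2\ui\delta}v$. Reversing the curve if necessary,
we have a horizontal curve $c(\lambda)$, $0\leq\lambda\leq1$, of
length $L'\leq2L$, with $c(1)=\ue^{\ui\theta}c(0)$ and
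$\theta=2|\delta|$.

It remains to apply the isoholonomic inequality
$L'^2\geq\theta(2\pi-\theta)$ \cite{Montgomery,Hornedal}, of which we
include a short proof. Parametrize the curve at constant speed and
expand it as $c(\lambda)=\sum_nc_n\ue^{\ui\omega_n\lambda}$, with
$\omega_n=\theta+2\pi n$ and $n\in\mathbb{Z}$. By Parseval's identity,
the normalization, horizontality and length of the curve give
\begin{equation}
\sum_n\|c_n\|^2=1\,,\qquad\sum_n\omega_n\|c_n\|^2=0\,,\qquad
\sum_n\omega_n^2\|c_n\|^2=L'^2\,.
\end{equation}
Now $(\omega_n-\theta)(\omega_n-\theta+2\pi)=4\pi^2n(n+1)\geq0$.
Summing with the weights $\|c_n\|^2$ yields
$L'^2\geq\theta(2\pi-\theta)$. Therefore
$4L^2\geq4|\delta|(\pi-|\delta|)$, as claimed.

\section{Excess width for the Schr\"odinger equation}\label{appB}

We prove \eqref{sbound}. We take $V$ smooth, with bounded spatial
derivatives of order two and higher, so that the evolution preserves
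the Schwartz space and the operations below are legitimate. We measure
times in units of $t_f$ and lengths in units of $w$.

Let $x_\text{cl}(t)$ be the classical trajectory issued from $\xi$,
and introduce the Heisenberg operators $y=x(t)-x_\text{cl}(t)$ and
$u=\dot y$. They satisfy $[y,u]=2\ui$ and $\dot u=-F(y)$, where
$F(y)=V'(x_\text{cl}+y)-V'(x_\text{cl})$. With $\gamma=1/10$ and
$\mu=\Lambda wt_f^2$ we have
\begin{equation}\label{Fbounds}
|F'|\leq\gamma\,,\qquad|F(y)|\leq\gamma|y|\,,\qquad
|F(y)-F'(0)\,y|\leq\tfrac12\,\mu\,y^2\,.
\end{equation}

We first bound the fourth moment of $y$. The equations of motion give
\begin{equation}
\frac{\ud y^2}{\ud t}=yu+uy\,,\qquad
\frac{\ud(yu+uy)}{\ud t}=2u^2-2yF\,,\qquad
\frac{\ud u^2}{\ud t}=-2Fu+2\ui F'\,.
\end{equation}
Let $M_1$, $M_2$ and $M_3$ be the norms of $y^2\ket{\xi}$,
$(yu+uy)\ket{\xi}$ and $u^2\ket{\xi}$. Their initial values are
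$\sqrt3$, $2\sqrt2$ and $\sqrt3$. Using \eqref{Fbounds} and
$2yu=(yu+uy)+2\ui$, we find
\begin{equation}\label{ineq}
\dot M_1\leq M_2\,,\qquad\dot M_2\leq2M_3+2\gamma M_1\,,\qquad
\dot M_3\leq\gamma(M_2+4)\,.
\end{equation}
On $0\leq t\leq1$ the polynomials
\begin{equation}
\bar M_1=1.75+2.85\,t+2.55\,t^2+0.5\,t^3\,,\qquad
\bar M_2=2.85+5.1\,t+1.5\,t^2\,,\qquad
\bar M_3=1.75+1.5\,t
\end{equation}
satisfy the reverse inequalities, since $\bar M_1<8$ and
$\bar M_2<11$, and they start from larger values. All coefficients in
\eqref{ineq} are non-negative, so the comparison principle gives
$M_1\leq\bar M_1<8$.

Next let $Y(t)$ solve the linearized equation $\ddot Y=-F'(0)\,Y$ with
the same initial operators as $y$. It is affine in the initial
position and momentum, so that $(x_\text{cl}+Y)\ket{\xi}$ lies in the
span of $\ket{\xi}$ and $\ket{e_1}$. By \eqref{decomp}, $s$ is the
distance from $x(t)\ket{\xi}$ to that span. Hence $s\leq\|G\|$, where
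$G=(y-Y)\ket{\xi}$. This vector vanishes initially together with its
derivative, and obeys
\begin{equation}
\ddot G=-F'(0)\,G-\bigl[F(y)-F'(0)\,y\bigr]\ket{\xi}\,.
\end{equation}
The last term has norm at most $\mu M_1/2\leq4\mu$. Integrating twice,
we get $\max\|G\|\leq\frac12(\gamma\max\|G\|+4\mu)$, that is
$\max\|G\|\leq2\mu/0.95<2.2\,\mu$. Restoring the units,
$s\leq2.2\,\Lambda w^2t_f^2=1.1\,\Lambda\hbar t_f^3/m$.

\end{document}
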